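\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst,cite}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}

\title{A Short Proof of Global Classical Solvability for the Compressible Magnetohydrodynamic Equations with Slip Boundary Conditions in a 3D Exterior Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

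\begin{abstract}
Chen, Huang and Shi proved that the barotropic compressible magnetohydrodynamic system in a three-dimensional exterior domain, with slip boundary conditions, has a unique global classical solution when the initial energy is small. Large oscillations and vacuum are allowed, and the far-field density may be zero or positive. We give a short proof of their theorem, including the large-time behavior. The effective viscous flux is written as the material derivative of the Neumann potential of the momentum plus a quadratic remainder, which is controlled by the $L^r$ bound for the Helmholtz projection. The upper bound of the density then follows from the energy identity and one unweighted $H^1$ estimate, with no boundary integral. The same identity also yields the second-order regularity of the density.
\end{abstract}

\section{Introduction}

The isentropic motion of a viscous, electrically conducting gas in a domain $\Omega\subset\R^3$ is governed by the compressible magnetohydrodynamic (MHD) equations
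\begin{equation}\label{mhd}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)+\nabla P=\mu\Delta u+(\mu+\lambda)\nabla\div u+\curl H\times H,\\
H_t+\nu\curl\curl H=\curl(u\times H),\\
\div H=0.
\end{cases}
\end{equation}
Here $\rho\ge0$ is the density, $u$ the velocity, $H$ the magnetic field, and $P=a\rho^\gamma$ the pressure. The constants satisfy $a,\mu,\nu>0$, $\gamma>1$ and $2\mu+3\lambda\ge0$.

We fix an exterior domain $\Omega=\R^3\setminus\bar{\mathbb D}$, where $\mathbb D$ is bounded, smooth and simply connected, and write $n$ for the outer unit normal of $\Omega$. Given a constant $\rho_\infty\ge0$, we impose
\begin{gather}
(\rho,\rho u,H)|_{t=0}=(\rho_0,\rho_0u_0,H_0),\label{init}\\
(\rho,u,H)\to(\rho_\infty,0,0)\quad\text{as }|x|\to\infty,\label{far}\\
u\cdot n=H\cdot n=0,\qquad \curl u\times n=\curl H\times n=0\quad\text{on }\partial\Omega.\label{bc}
\end{gather}

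We recall the results closest to this problem. Local strong solutions with vacuum were constructed by Cho-Choe-Kim \cite{CCK} for the Navier-Stokes equations and by Fan-Yu \cite{FY} for MHD. Hu-Wang \cite{HW} obtained global weak solutions for large data. Building on the estimates of Hoff \cite{Hoff}, Huang-Li-Xin \cite{HLX} found global classical solutions of the Navier-Stokes equations in $\R^3$ with small energy, large oscillations and vacuum, and Li-Xu-Zhang \cite{LXZ} extended this to MHD. For the Navier-Stokes equations with slip conditions, Cai-Li \cite{CL} treated bounded domains and Cai-Li-L\"u \cite{CLL} exterior ones. Liu-Luo-Zhong \cite{LLZ} studied the exterior problem for the full MHD system near a constant state. Chen-Huang-Shi proved the small-energy theorem for \eqref{mhd} in bounded domains \cite{CHS0} and in exterior domains \cite{CHS}.

The aim of this paper is to simplify the proof of the main theorem of \cite{CHS}. The difficulty is the upper bound of the density. In \cite{CL,CLL,CHS0,CHS}, and still in the recent work of Xu-Zhong \cite{XZ1} on bounded domains, it is deduced from a bound on the $L^\infty$ norm of the effective viscous flux $F$. This requires the gradient of the acceleration $\dot u$. Hence time-weighted second-order estimates, with their boundary integrals, must be closed together with the density bound. In \cite{CHS} this takes five auxiliary functionals and seven lemmas.

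The density, however, only sees the integral of $F$ along particle paths. Let $\nabla\psi$ be the gradient part of $\rho u$ in the Helmholtz decomposition. We show in Lemma \ref{lem-id} that
\begin{equation}\label{idea}
F=\psi_t+u\cdot\nabla\psi+R,
\end{equation}
where $\nabla R$ is the gradient part of an explicit quadratic expression. The proof takes a few lines, and the boundary enters through the fact that the cross product of two tangent vectors is normal. The identity has three consequences.
\begin{itemize}
\item The density bound follows from a single $H^1$ estimate. The whole small-energy argument consists of Lemmas \ref{lem-h1} and \ref{lem-rho}. It involves no time weight, no boundary integral and no derivative of $\dot u$.
\item The estimate of $\nabla\dot u$ is made only once, afterwards, and need not be small. Testing with a tangential correction of $\dot u$ leaves one boundary integral, which the trace inequality controls.
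\item The $W^{2,q}$ regularity of the density is read off from an explicit formula. The remaining regularity then follows from linear theory.
\end{itemize}

Without boundary, \eqref{idea} is classical: $\psi=\Delta^{-1}\div(\rho u)$, and $R$ is essentially a commutator of Riesz transforms. Its use for bounding the density goes back to Vaigant-Kazhikhov \cite{VK}, Lions \cite{Lions} and Desjardins \cite{Des}. Li \cite{Li} and Xu-Zhong \cite{XZ2} applied it to small data in $\R^3$, and Section \ref{sec-low} follows the same plan. In planar domains with slip, Fan-Li-Li \cite{FLL} obtained a substitute from Green's function and conformal mapping; Neumann potentials also appear in the planar work \cite{WZ}. The point here is that the remainder can be estimated in a curved three-dimensional domain with neither a kernel nor a commutator theorem. Other borrowed ideas are credited where they are used.

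We now fix notation. Function spaces and space integrals are taken over $\Omega$, and $\|\cdot\|_r$ is the norm of $L^r$. We set
\[
D^1\triangleq\{\varphi\in L^6:\nabla\varphi\in L^2\},\qquad D^2\triangleq\{\varphi\in L^1_{\rm loc}:\nabla^2\varphi\in L^2\}.
\]
As usual, \eqref{far} for $u$ and $H$ means that they belong to $D^1$. A field $v$ is \emph{tangent} if $v\cdot n=0$ on $\partial\Omega$. We write $\dot\varphi\triangleq\varphi_t+u\cdot\nabla\varphi$ and sum over repeated indices. With $P_\infty\triangleq P(\rho_\infty)$, the initial energy is
\[
C_0\triangleq\int\Big(\frac12\rho_0|u_0|^2+G(\rho_0)+\frac12|H_0|^2\Big)dx,\qquad
G(\rho)\triangleq\rho\int_{\rho_\infty}^\rho\frac{P(s)-P_\infty}{s^2}\,ds.
\]

The following is \cite[Theorem 1.1]{CHS}.

\begin{theorem}\label{th1}
Let $q\in(3,6)$, $M_1,M_2>0$ and $\bar\rho\ge\rho_\infty+1$. Suppose that $(\rho_0,u_0,H_0)$ satisfies \eqref{bc} and
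\begin{gather}
0\le\rho_0\le\bar\rho,\qquad(\rho_0-\rho_\infty,P(\rho_0)-P_\infty)\in H^2\cap W^{2,q},\label{d1}\\
(u_0,H_0)\in D^1\cap D^2,\quad\div H_0=0,\quad\|\nabla u_0\|_2\le M_1,\quad\|\nabla H_0\|_2\le M_2,\label{d2}\\
-\mu\Delta u_0-(\mu+\lambda)\nabla\div u_0+\nabla P(\rho_0)-\curl H_0\times H_0=\sqrt{\rho_0}\,g,\quad g\in L^2.\label{comp}
\end{gather}
If $\rho_\infty=0$, suppose also that $\rho_0\in L^{3/2}$. There is $\varepsilon>0$, depending only on $\mu,\lambda,\nu,\gamma,a,\rho_\infty,\bar\rho,M_1,M_2$ and the fixed domain, such that the following holds if $C_0\le\varepsilon$. Problem \eqref{mhd}--\eqref{bc} has a unique global classical solution with
\begin{equation}\label{rhob}
0\le\rho\le2\bar\rho\quad\text{in }\Omega\times(0,\infty)
\end{equation}
and
\begin{equation}\label{reg}
\begin{cases}
(\rho-\rho_\infty,P-P_\infty)\in C([0,\infty);H^2\cap W^{2,q}),\\
\nabla u\in C([0,\infty);H^1)\cap L^\infty_{\rm loc}(0,\infty;H^2\cap W^{2,q}),\\
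u_t\in L^\infty_{\rm loc}(0,\infty;D^1\cap D^2)\cap H^1_{\rm loc}(0,\infty;D^1),\\
H\in C([0,\infty);H^2)\cap L^\infty_{\rm loc}(0,\infty;H^4),\\
H_t\in C([0,\infty);L^2)\cap H^1_{\rm loc}(0,\infty;H^1)\cap L^\infty_{\rm loc}(0,\infty;H^2).
\end{cases}
\end{equation}
Moreover,
\begin{equation}\label{decay}
\lim_{t\to\infty}\big(\|\rho-\rho_\infty\|_r+\|\rho^{1/8}u\|_4+\|\nabla u\|_2+\|\nabla H\|_2\big)=0,
\end{equation}
where $r\in(2,\infty)$ is arbitrary if $\rho_\infty>0$, and $r\in(\gamma,\infty)$ is arbitrary if $\rho_\infty=0$.
\end{theorem}

As in \cite{CHS}, the decay forces the density gradient to grow when vacuum is present.

\begin{theorem}\label{th2}
In Theorem \ref{th1}, let $\rho_\infty>0$ and let $\rho_0$ vanish at some $x_0\in\Omega$. Then $\|\nabla\rho(t)\|_r\to\infty$ as $t\to\infty$ for every $r\in(3,\infty)$.
\end{theorem}

\begin{remark}
The constants in the elliptic estimates, and hence $\varepsilon$, depend on $\Omega$. This is explicit in \cite{CLL} and implicit in \cite{CHS}.
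\end{remark}

\begin{remark}
Apart from textbook analysis, we quote only linear inequalities: Lemmas \ref{lem-gn} and \ref{lem-dc} and the boundedness of the Helmholtz projection. Local existence and uniqueness are stated without proof in \cite{CHS}. Since we know no reference that proves them in exactly this setting, we include the standard argument in an appendix.
\end{remark}

Section \ref{sec-pre} contains the linear tools and the identity \eqref{idea}. Section \ref{sec-est} contains the estimates, and Section \ref{sec-proof} the proofs of the theorems.

\section{Preliminaries}\label{sec-pre}

\subsection{Some basic inequalities and lemmas}

Cutting off at infinity converges in $D^1$, so our integrations by parts receive no contribution from infinity. We begin with the Sobolev, trace and Gagliardo-Nirenberg inequalities; see \cite{CM} for exterior domains.

\begin{lemma}\label{lem-gn}
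For $\varphi\in D^1$, $3<r<\infty$ and $\theta=(2r-6)/(3r-6)$,
\begin{equation}\label{gn}
\|\varphi\|_6+\|\varphi\|_{L^3(\partial\Omega)}\le C\|\nabla\varphi\|_2,\qquad
\|\varphi\|_\infty\le C\|\varphi\|_6^{\theta}\|\nabla\varphi\|_r^{1-\theta}.
\end{equation}
\end{lemma}

Note that $\theta=1/3$ for $r=4$ and $\theta=1/2$ for $r=6$. Next come the div-curl estimates.

\begin{lemma}\label{lem-dc}
{\rm(i)} If $v\in D^1$ is tangent, then
\begin{equation}\label{vw}
\|\nabla v\|_2\le C(\|\div v\|_2+\|\curl v\|_2).
\end{equation}
{\rm(ii)} Let $k\ge0$ and $2\le r\le s<\infty$. If $v\in L^s$, $(\div v,\curl v)\in W^{k,r}$, and either $v\cdot n=0$ or $v\times n=0$ on $\partial\Omega$, then
\begin{equation}\label{dc}
\|\nabla v\|_{W^{k,r}}\le C(\|\div v\|_{W^{k,r}}+\|\curl v\|_{W^{k,r}}+\|v\|_s).
\end{equation}
{\rm(iii)} If $v\in D^1$ is tangent, $\nabla v\in W^{1,6}$ and $\curl v\times n=0$ on $\partial\Omega$, then
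\begin{equation}\label{bkm}
\|\nabla v\|_\infty\le C(1+\|\nabla v\|_2+\|\div v\|_\infty+\|\curl v\|_\infty)\ln(e+\|\nabla v\|_2+\|\nabla^2v\|_6).
\end{equation}
\end{lemma}

Part (i) is \cite[Theorem 3.2]{vW}; it applies because the first Betti number of $\Omega$ is zero. In smooth bounded domains, (ii) is proved in \cite{AS} and (iii) in \cite[Lemma 2.7]{CL}. In $\R^3$, (ii) is the Calder\'on-Zygmund inequality and (iii) is in \cite{HLX0}. The exterior versions follow by writing $v=\chi v+(1-\chi)v$, where $\chi\in C_c^\infty(\R^3)$ equals $1$ near $\bar{\mathbb D}$. In (iii) the cut-off adds $\|v\|_\infty$ to the first factor, and this is controlled by the terms already there, by \eqref{gn} and \eqref{dc}.

The \emph{Neumann potential} of a field $\xi\in L^2$ is the function $\cN\xi\in D^1$ defined by
\[
\int\nabla\cN\xi\cdot\nabla\varphi\,dx=\int\xi\cdot\nabla\varphi\,dx\qquad\text{for all }\varphi\in D^1.
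\]
Thus $\xi-\nabla\cN\xi$ is divergence free and tangent. The definition gives
\begin{equation}\label{N0}
\cN\nabla\varphi=\varphi\quad(\varphi\in D^1),\qquad
\cN\curl E=0\quad(E\in H^1,\ E\times n|_{\partial\Omega}=0).
\end{equation}
Put $\kappa\triangleq2\mu+\lambda>0$ and $L\triangleq-\kappa\nabla\div+\mu\curl\curl$.

\begin{lemma}\label{lem-ell}
Let $k\ge0$, $2\le r<\infty$ and $\xi\in L^2\cap W^{k,r}$. Then
\begin{equation}\label{helm}
\|\nabla\cN\xi\|_{W^{k,r}}\le C\|\xi\|_{W^{k,r}}.
\end{equation}
If $r\le6$ and $v\in D^1$ is a weak solution of $Lv=\xi$ with $v\cdot n=0$, $\curl v\times n=0$ on $\partial\Omega$, then
\begin{equation}\label{lame}
\|\nabla v\|_{W^{k+1,r}}\le C(\|\xi\|_{W^{k,r}}+\|\xi\|_2+\|\nabla v\|_2).
\end{equation}
The same holds with $-\nu\Delta$ in place of $L$.
\end{lemma}

\begin{proof}
For $k=0$, \eqref{helm} is the boundedness of the Helmholtz projection in $L^r$ \cite{SS}. For $k\ge1$, apply \eqref{dc} to $\xi-\nabla\cN\xi$.

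Test $Lv=\xi$ with $\nabla\varphi$, where $\varphi\in D^1$, $\partial_n\varphi=0$ and $\Delta\varphi\in C_c^\infty(\Omega)$ is arbitrary. This gives $\kappa\div v=-\cN\xi$, and hence $\mu\curl\curl v=\xi-\nabla\cN\xi$. By \eqref{helm} and \eqref{dc}, the right side of \eqref{lame} bounds $\div v$ and $\curl v$ first in $H^1\subset L^r$ and then in $W^{k+1,r}$. Now apply \eqref{dc} to $v$ with $s=6$. The operator $-\nu\Delta$ is the case $\kappa=\mu=\nu$.
\end{proof}

We also need a regularity lemma for degenerate linear evolution equations, of a standard type (cf.\ \cite[Chapter III]{Sh}).

\begin{lemma}\label{lem-lin}
Let $\cA(t),\cM(t)$ be bounded operators on a Hilbert space $V$, with $\cM(t)$ symmetric and nonnegative. Suppose that $\cA,\cM,\cM'$ are of class $H^1$ on $(0,T)$ in the operator norm, and that for some $c,C>0$
\begin{equation}\label{gard}
(\cA W,W)-2|(\cM'W,W)|\ge c\|W\|_V^2-C(\cM W,W)\qquad(W\in V).
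\end{equation}
If $W\in L^2(0,T;V)$ solves $(\cM W)'+\cA W=\ell$ with $\ell\in H^1(0,T;V)$, then $W'\in L^2(\tau,T;V)$ and $(\cM W',W')\in L^\infty(\tau,T)$ for every $\tau>0$.
\end{lemma}

\begin{proof}
The equation gives $\cM W\in H^1(0,T;V)$. Multiplying $W$ by a cut-off $\zeta(t)$ replaces $\ell$ by $\zeta\ell+\zeta'\cM W$, so we may assume that $W$ and $\ell$ vanish near $t=0$.

For $\eta>0$ the operator $\cM_\eta=\cM+\eta I$ is invertible. The linear ordinary differential equation $(\cM_\eta W_\eta)'+\cA W_\eta=\ell$ therefore has a solution $W_\eta\in H^2(0,T;V)$ vanishing near $0$. Differentiating it and testing with $W_\eta'$ gives
\[
\tfrac12(\cM_\eta W_\eta',W_\eta')'+\big((\cA+\tfrac32\cM')W_\eta',W_\eta'\big)=\big(\ell'-(\cA'+\cM'')W_\eta,W_\eta'\big).
\]
So $y=(\cM_\eta W_\eta',W_\eta')+\|W_\eta\|_V^2$ satisfies
\[
y'+c\|W_\eta'\|_V^2\le C(1+\|\cA'+\cM''\|^2)y+C\|\ell'\|_V^2.
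\]
By Gronwall's inequality, a weak limit as $\eta\to0$ is a solution with the required regularity. Its difference $Z$ from $W$ solves the homogeneous equation and vanishes near $0$. Since $\cM\in C^1$, mollification in time and Friedrichs' lemma give
\[
(\cM Z,Z)'=-2(\cA Z,Z)-(\cM'Z,Z)\le-2c\|Z\|_V^2+2C(\cM Z,Z).
\]
Hence $Z=0$.
\end{proof}

From now on $V$ is the Hilbert space of pairs $W=(w,h)$ of tangent fields in $D^1$ for which
\[
\|W\|_V^2\triangleq\|\nabla W\|_2^2+\rho_\infty\|w\|_2^2+\|h\|_2^2<\infty,
\]
the middle term being absent if $\rho_\infty=0$. We put $[\rho]\triangleq\|\rho-\rho_\infty\|_{H^1\cap W^{1,6}}$, with $\|\rho\|_{3/2}$ added if $\rho_\infty=0$. For $\rho\ge0$, with constants depending only on a bound for $[\rho]$,
\begin{equation}\label{equiv}
\|W\|_V\simeq\|\nabla W\|_2+\|\sqrt\rho\,w\|_2+\|h\|_2.
\end{equation}
This follows from H\"older's inequality, using $\rho_\infty w=\rho w-(\rho-\rho_\infty)w$ if $\rho_\infty>0$.

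Write $U\triangleq(u,H)$. A solution of \eqref{mhd}--\eqref{bc} is called \emph{strong} on $[0,T]$ if
\begin{equation}\label{strong}
\begin{gathered}
U\in H^1(0,T;V),\qquad\nabla U\in L^2(0,T;W^{1,6}),\\
[\rho]+\|\nabla U\|_{H^1}+\|\sqrt\rho\,u_t\|_2+\|H_t\|_2\in L^\infty(0,T).
\end{gathered}
\end{equation}
Then $u$ is bounded and tangent, and $\nabla u\in L^2(0,T;L^\infty)$. So $u$ has a flow $X(t,\cdot)$ of diffeomorphisms of $\bar\Omega$. Differentiating $X_t=u\circ X$ twice in space shows that
\begin{equation}\label{flow}
\nabla X^{\pm1}\in C([0,T];L^\infty),\qquad\nabla^2X^{\pm1}\in C([0,T];L^2\cap L^6).
\end{equation}
With $J=\det\nabla X$ we have
\begin{equation}\label{jac}
J_t=J\,(\div u)\circ X,\qquad\rho\circ X=\rho_0/J.
\end{equation}
In particular $\rho-\rho_\infty\in C([0,T];H^1\cap W^{1,6})$. The following local result is proved in the appendix.

\begin{lemma}\label{lem-loc}
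Let $\rho_0\ge0$, and let $U_0\in V$ satisfy \eqref{bc}, \eqref{comp}, $\div H_0=0$ and
\[
[\rho_0]+\|U_0\|_V+\|\nabla^2U_0\|_2+\|g\|_2\le K_0.
\]
Then there is a strong solution with $U(0)=U_0$ on an interval $[0,T_0]$, where $T_0>0$ depends on the data only through $K_0$. Moreover, a strong solution on $[0,T]$ coincides with every solution that has the same data \eqref{init} and the regularity \eqref{reg} up to time $T$.
\end{lemma}

\subsection{Elementary energy estimates and the flux identity}

Let $(\rho,u,H)$ be a strong solution on $[0,T]$ with $C_0<\infty$. Set
\begin{gather*}
m\triangleq\rho u,\qquad p\triangleq P-P_\infty,\qquad\omega\triangleq\curl u,\qquad F\triangleq\kappa\div u-p,\\
S\triangleq H\otimes H-\tfrac12|H|^2I,\qquad f\triangleq\curl H\times H=\div S.
\end{gather*}
On $\partial\Omega$ the vectors $Sn$ and $u\times H$ are normal. The first two equations of \eqref{mhd} give
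\begin{equation}\label{mom}
\dot p=-\gamma P\div u,\qquad\rho\dot u=\nabla F-\mu\curl\omega+f.
\end{equation}
Since $F,\omega\in H^1$ and $\omega\times n=0$, it follows from \eqref{N0} that
\begin{equation}\label{FN}
F=\cN(\rho\dot u-f).
\end{equation}

Test the momentum equation with $u$ and the induction equation with $H$, and add the integral of $G_t+\div(Gu)+p\div u=0$. The coupling terms cancel, and \eqref{vw} yields the energy estimate
\begin{equation}\label{energy}
\sup_{0\le t\le T}\big(\|\sqrt\rho\,u\|_2^2+\|H\|_2^2+\|G(\rho)\|_1\big)+\int_0^T\|\nabla U\|_2^2\,dt\le CC_0.
\end{equation}
If $\rho_\infty=0$, then $G=P/(\gamma-1)$. If $\rho_\infty>0$, then $G\simeq(\rho-\rho_\infty)^2\simeq p^2$ for $0\le\rho\le2\bar\rho$. In both cases $p^2\le CG$ in this range.

The next identity is the basis of the paper.

\begin{lemma}\label{lem-id}
Let $\psi\triangleq\cN m$ and $z\triangleq m-\nabla\psi$. Then
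\begin{equation}\label{id}
F=\dot\psi+R,\qquad R\triangleq\cN\big(z\cdot\nabla u+(\div u)\nabla\psi-\partial_j\psi\,\nabla u^j-f\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\rho\dot u=m_t+u\cdot\nabla m+m\div u$. Insert $m=\nabla\psi+z$ in the last two terms and use
\[
u\cdot\nabla(\nabla\psi)=\nabla(u\cdot\nabla\psi)-\partial_j\psi\,\nabla u^j,\qquad
u\cdot\nabla z+z\div u=z\cdot\nabla u-\curl(u\times z),
\]
the second because $\div z=0$. We obtain
\[
\rho\dot u=m_t+\nabla(u\cdot\nabla\psi)-\curl(u\times z)+z\cdot\nabla u+(\div u)\nabla\psi-\partial_j\psi\,\nabla u^j.
\]
By \eqref{strong} and \eqref{helm}, each term lies in $L^2$, and $u\cdot\nabla\psi$ and $u\times z$ lie in $H^1$. Both $u$ and $z$ are tangent, so $(u\times z)\times n=0$ on $\partial\Omega$. By \eqref{N0}, $\cN$ maps the first three terms to $\psi_t$, $u\cdot\nabla\psi$ and $0$. Now use \eqref{FN}.
\end{proof}

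\section{A priori estimates}\label{sec-est}

In this section $(\rho,u,H)$ is a strong solution on $[0,T]$ with data as in Theorem \ref{th1} and $C_0\le1$. We abbreviate
\[
A\triangleq\|\nabla U\|_2,\qquad B\triangleq\big(\|\sqrt\rho\,\dot u\|_2^2+\|H_t\|_2^2\big)^{1/2},\qquad N\triangleq\big\||U||\nabla U|\big\|_2,\qquad\Lambda\triangleq1+B.
\]
Unless we say otherwise, the constants $c,C$ depend only on the quantities allowed for $\varepsilon$. In particular they do not depend on $T$.

\subsection{Time-independent lower order estimates}\label{sec-low}

\begin{proposition}\label{prop}
There is $\varepsilon>0$ such that, if $C_0\le\varepsilon$, then $\rho\le2\bar\rho$ on $\Omega\times[0,T]$ and
\begin{gather}
\sup_{0\le t\le T}A^2+\int_0^T\big(B^2+\|\nabla F\|_2^2\big)dt\le C,\label{low1}\\
\|\nabla F\|_2+\|\nabla\omega\|_2+\|\nabla^2H\|_2+\|\nabla U\|_6\le C\Lambda,\qquad
\|U\|_\infty+\|\nabla U\|_3+N\le C\Lambda^{1/2}.\label{low2}
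\end{gather}
\end{proposition}

Since $\|\rho(t)\|_\infty$ is continuous and $\rho_0\le\bar\rho$, this follows from the next two lemmas.

\begin{lemma}\label{lem-h1}
There is $\varepsilon_1>0$ such that \eqref{low1} and \eqref{low2} hold if $C_0\le\varepsilon_1$ and $\rho\le2\bar\rho$ on $\Omega\times[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{energy}, $p$ is bounded in $L^2\cap L^\infty$. Use \eqref{FN} for $F$, then \eqref{mom} and \eqref{dc} for $\omega$, and \eqref{lame} for $H$. Then apply \eqref{dc} to $u$, with $\kappa\div u=F+p$. This gives
\begin{equation}\label{e1}
\|\nabla F\|_2+\|\nabla\omega\|_2+\|\nabla^2H\|_2\le C(A+B+N),\qquad\|\nabla U\|_6\le C(1+A+B+N).
\end{equation}
Since $N^2\le\|U\|_6^2\|\nabla U\|_3^2\le CA^3\|\nabla U\|_6$, Young's inequality yields
\begin{equation}\label{e2}
N^2\le C(A^3B+A^2+A^6).
\end{equation}

Test the momentum equation with $u_t$ and the induction equation with $H_t$. Both fields are tangent, so no boundary term appears. For
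\[
\cE\triangleq\frac12\big(\kappa\|\div u\|_2^2+\mu\|\omega\|_2^2+\nu\|\curl H\|_2^2\big)+\int(S:\nabla u-p\div u)\,dx
\]
we find
\[
\cE'+B^2=\int\big(\rho\dot u\cdot(u\cdot\nabla u)+S_t:\nabla u+\curl(u\times H)\cdot H_t\big)dx-\int p_t\div u\,dx.
\]
The first integral is at most $CBN$. The second is treated as in the whole space (cf.\ \cite{Des,XZ2}). We insert $p_t=-u\cdot\nabla p-\gamma P\div u$ and $\kappa\div u=F+p$, and integrate by parts:
\[
\int p_t\div u\,dx=\int\Big(\frac p2-\gamma P\Big)(\div u)^2dx+\frac1\kappa\int p\Big(u\cdot\nabla F+\frac12F\div u\Big)dx.
\]
Its absolute value is at most $CA^2+C\|p\|_3A\|\nabla F\|_2$. By \eqref{e1} and \eqref{e2},
\begin{equation}\label{e3}
\cE'+\tfrac12B^2\le C(A^2+A^6).
\end{equation}
Also $\|H\|_4^2\le CC_0^{1/4}A^{3/2}$, so for any $\delta>0$
\[
\Big|\int(S:\nabla u-p\div u)\,dx\Big|\le CC_0^{1/4}A^{5/2}+CA\le\delta A^2+C(\delta)(1+C_0A^4).
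\]
Integrate \eqref{e3} and use \eqref{vw} and $\int_0^TA^2dt\le CC_0$. The continuous function $Z(t)=\sup_{[0,t]}A^2+\int_0^tB^2ds$ then satisfies
\[
Z\le C_1(1+C_0Z^2),
\]
with a constant $C_1\ge M_1^2+M_2^2\ge Z(0)$. If $4C_1^2C_0<1$, then $Z$ never takes the value $2C_1$, so $Z<2C_1$.

Now \eqref{e2} gives $N\le C(A+B)$ and $N^2\le C\Lambda$. The remaining bounds follow from \eqref{e1}, \eqref{gn} and interpolation.
\end{proof}

\begin{lemma}\label{lem-rho}
There is $\varepsilon\in(0,\varepsilon_1]$ such that, if $C_0\le\varepsilon$ and $\rho\le2\bar\rho$ on $\Omega\times[0,T]$, then $\rho\le7\bar\rho/4$ there.
\end{lemma}

\begin{proof}
Put $Q=|m|+|\nabla\psi|+|H|$. By \eqref{helm}, $\|Q\|_r\le C(\|m\|_r+\|H\|_r)$ for $2\le r<\infty$. Hence \eqref{energy} and Lemma \ref{lem-h1} give
\[
\|Q\|_2\le CC_0^{1/2},\qquad\|Q\|_6\le C,\qquad\|Q\|_3\le CC_0^{1/4},\qquad\|Q\|_{12}\le C\Lambda^{1/4}.
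\]
The argument of $\cN$ in \eqref{id} is bounded pointwise by $CQ|\nabla U|$. By \eqref{gn} and \eqref{helm},
\begin{align*}
\|\psi\|_\infty&\le C\|Q\|_2^{1/2}\|Q\|_6^{1/2}\le CC_0^{1/4},\\
\|R\|_\infty&\le C\|\nabla R\|_2^{1/3}\|\nabla R\|_4^{2/3}\le C\|\nabla U\|_6\|Q\|_3^{1/3}\|Q\|_{12}^{2/3}\le C_2C_0^{1/12}(1+B^2).
\end{align*}

Along almost every particle path on which $\rho>0$, the continuity equation and \eqref{id} give
\[
\frac d{dt}(\kappa\ln\rho+\psi)=-p-R.
\]
Suppose that $\rho>\bar\rho$ on such a path at time $t_2$. Let $t_1$ be the last earlier time at which $\rho=\bar\rho$ on the path. On $[t_1,t_2]$ we have $p\ge a(\bar\rho^\gamma-\rho_\infty^\gamma)\ge a$. If $C_2C_0^{1/12}\le a$, then \eqref{low1} yields
\[
\kappa\ln\frac{\rho(t_2)}{\bar\rho}\le CC_0^{1/4}+\int_{t_1}^{t_2}\big(C_2C_0^{1/12}(1+B^2)-a\big)dt\le CC_0^{1/12}.
\]
For small $C_0$ this is at most $\kappa\ln(7/4)$. As $\rho$ is continuous, the bound holds everywhere.
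\end{proof}

The choice of $t_1$ is the argument behind Zlotnik's inequality \cite{Zl}. No further smallness will be required.

\subsection{Time-dependent higher order estimates}\label{sec-high}

We first show that a strong solution with our data is classical for as long as it exists. The next two lemmas are qualitative, and their constants may depend on the solution and on $T$. The first uses a three-dimensional version of the Kazhikhov-Shelukhin formula for the specific volume \cite{KS}.

\begin{lemma}\label{lem-w2q}
We have $(\rho-\rho_\infty,p)\in C([0,T];H^2\cap W^{2,q})$.
\end{lemma}

\begin{proof}
Let $\cX=\{\varphi\in L^\infty:\nabla\varphi\in H^1\cap W^{1,q}\}$. Since $q>3$, both $H^1\cap W^{1,q}$ and $\cX$ are Banach algebras, and smooth functions act continuously on $\cX$. By \eqref{flow} and the chain rule, composition with $X^{\pm1}(t,\cdot)$ is bounded on $\cX$ and strongly continuous in $t$. By \eqref{helm} and \eqref{gn}, $\cN$ maps $H^1\cap W^{1,q}$ boundedly into $\cX$.

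From \eqref{strong} and interpolation, $\nabla u\in C([0,T];L^2\cap L^q)$ and $u\in C([0,T];L^\infty)$. Also $m_t\in L^\infty(0,T;L^2)$ and $\rho-\rho_\infty\in C([0,T];H^1\cap W^{1,6})$. Thus $m\in C([0,T];H^1\cap W^{1,q})$ and $\psi\in C([0,T];\cX)$. Since $\nabla U\in L^2(0,T;H^1\cap W^{1,q})$, we also get $R\in L^2(0,T;\cX)$. By \eqref{id},
\[
\Phi\triangleq\frac\gamma\kappa\int_0^t(F\circ X-P_\infty)\,ds
=\frac\gamma\kappa\Big(\psi\circ X-\psi|_{t=0}+\int_0^t(R\circ X-P_\infty)\,ds\Big)\in C([0,T];\cX).
\]
By \eqref{jac} and $\kappa\div u=F-P_\infty+P$, we have $(J^\gamma)_t=\Phi_tJ^\gamma+\gamma P(\rho_0)/\kappa$. Therefore
\[
J^\gamma=e^{\Phi}\Big(1+\frac\gamma\kappa P(\rho_0)\int_0^te^{-\Phi}ds\Big).
\]
By \eqref{d1}, $\rho_0$ and $P(\rho_0)$ belong to $\cX$. So $J^\gamma$ belongs to $C([0,T];\cX)$, and it has a positive lower bound. Consequently $\rho=(\rho_0J^{-1})\circ X^{-1}$ and $P=(P(\rho_0)J^{-\gamma})\circ X^{-1}$ belong to $C([0,T];\cX)$. Since $\rho-\rho_\infty$ and $p$ are also continuous in $L^2$, the lemma follows.
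\end{proof}

To apply Lemma \ref{lem-lin}, we identify $V$ with its dual. For $W=(w,h)$ and $\tilde W=(\tilde w,\tilde h)$ in $V$, define
\begin{align*}
(\cM W,\tilde W)&\triangleq\int(\rho w\cdot\tilde w+h\cdot\tilde h)\,dx,\qquad
\Gamma(W,\tilde W)\triangleq\big(\curl\tilde h\times h,\ \curl(w\times\tilde h)\big),\\
(\cL W,\tilde W)&\triangleq\int\big(\kappa\div w\div\tilde w+\mu\curl w\cdot\curl\tilde w+\nu\div h\div\tilde h+\nu\curl h\cdot\curl\tilde h\big)dx.
\end{align*}
Thus $\cL$ is the weak form of $(L,-\nu\Delta)$ with the conditions \eqref{bc}, and $(\cL W,W)\ge c\|\nabla W\|_2^2$ by \eqref{vw}. The equations for $U$ read
\begin{equation}\label{abs}
\cM U_t+\cL U=\Theta(\rho,U)\triangleq\Gamma(U,U)-(\rho u\cdot\nabla u+\nabla P,\ 0).
\end{equation}
The form $\int\Gamma(W_1,W_2)\cdot W_3\,dx$ is bounded on $V^3$, because each term has an undifferentiated magnetic factor, which lies in $L^3$. Moreover,
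\begin{equation}\label{Gam}
\Big|\int\big(\Gamma(U,\tilde W)+\Gamma(\tilde W,U)\big)\cdot W\,dx\Big|
\le C\|\nabla U\|_{H^1}\big(\|\tilde h\|_2\|W\|_V+\|\tilde W\|_V\|h\|_2\big).
\end{equation}
This follows from $\|U\|_\infty+\|\nabla U\|_3\le C\|\nabla U\|_{H^1}$ and H\"older's inequality, after writing $\int(\curl\tilde h\times H)\cdot w\,dx=\int\tilde h\cdot\curl(H\times w)\,dx$. Finally, the continuity equation gives
\begin{equation}\label{Mp}
(\cM'W,\tilde W)=\int m\cdot\nabla(w\cdot\tilde w)\,dx,\qquad
|(\cM'W,W)|\le2\|\sqrt\rho\,u\|_\infty(\cM W,W)^{1/2}\|W\|_V.
\end{equation}

\begin{lemma}\label{lem-reg}
The solution has all the regularity in \eqref{reg} up to time $T$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-w2q}, the transport equations for $\rho$ and $P$ give
\[
\rho_t,P_t\in L^\infty(0,T;H^1),\qquad\rho_{tt},P_{tt}\in L^2(0,T;L^2),\qquad m_t=\rho_tu+\rho u_t\in L^2(0,T;L^3).
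\]
Differentiating \eqref{abs}, we see that $W=U_t$ solves $(\cM W)'+\cA W=\ell$, where
\begin{align*}
(\cA W,\tilde W)&=(\cL W,\tilde W)+\int(m\cdot\nabla w+\rho w\cdot\nabla u)\cdot\tilde w\,dx-\int\big(\Gamma(U,W)+\Gamma(W,U)\big)\cdot\tilde W\,dx,\\
(\ell,\tilde W)&=\int\big(P_t\div\tilde w-\rho_t(u\cdot\nabla u)\cdot\tilde w\big)dx.
\end{align*}
H\"older's inequality, with $\|\rho w\|_3\le C\|W\|_V$, shows that
\[
\|\cA'\|+\|\cM''\|+\|\ell'\|_V\le C\big(1+\|U_t\|_V+\|m_t\|_3+\|\rho_{tt}\|_2+\|P_{tt}\|_2\big)\in L^2(0,T).
\]
For $\tilde W=W$, the two integrals in $\cA$ are bounded by $C(\cM W,W)^{1/2}\|W\|_V$; for the second this is \eqref{Gam}. With \eqref{Mp} and \eqref{equiv} we obtain \eqref{gard}. Lemma \ref{lem-lin} now gives, for every $\tau>0$,
\[
U_t\in H^1(\tau,T;V),\qquad\sqrt\rho\,u_{tt},\ H_{tt}\in L^\infty(\tau,T;L^2).
\]

It remains to apply \eqref{lame} to $(Lu,-\nu\Delta H)=\Sigma\triangleq\Theta(\rho,U)-(\rho u_t,H_t)$.
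\begin{itemize}
\item We have $\|\Sigma\|_{H^1}\le C(1+\|U_t\|_V)$, so $\nabla U\in L^2(0,T;H^2)\cap L^\infty(\tau,T;H^2)$. As $\nabla U_t\in L^2(0,T;L^2)$, it follows that $\nabla U\in C([0,T];H^1)$. The induction equation then gives $H_t\in C([0,T];L^2)$.
\item We have $\Sigma_t\in L^\infty(\tau,T;L^2)$. Applying \eqref{lame} to $U(t)-U(s)$ gives $\nabla U_t\in L^\infty(\tau,T;H^1)$.
\item Hence, on $(\tau,T)$, the first component of $\Sigma$ is bounded in $W^{1,q}$ and the second in $H^2$. Therefore $\nabla u\in L^\infty(\tau,T;W^{2,q})$ and $H\in L^\infty(\tau,T;H^4)$.\qedhere
\end{itemize}
\end{proof}

From now on $C_0\le\varepsilon$. To continue the solution, we only have to bound the norms in Lemma \ref{lem-loc}. The next estimate is of Hoff's type \cite{Hoff}. Cai-Li \cite{CL} corrected $\dot u$ to a tangent field in order to apply \eqref{vw}; we also use the corrected field as the test function.

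\begin{lemma}\label{lem-hoff}
Let $0<\tau<\min\{1,T\}$. For every interval $I\subset[\tau,T]$ of length at most $1$,
\begin{equation}\label{hoff}
\sup_IB^2+\int_I\big(\|\nabla\dot u\|_2^2+\|\nabla H_t\|_2^2\big)dt\le C(\tau),
\end{equation}
where $C(\tau)$ does not depend on $I$ or $T$.
\end{lemma}

\begin{proof}
Lemma \ref{lem-reg} justifies the following computations for $t>0$. Extend $n$ to a smooth field with bounded support, and put
\[
b\triangleq\big((u\cdot\nabla n)\cdot u\big)n,\qquad v\triangleq\dot u+b.
\]
Since $u$ is tangent, we may apply $\partial_t+u\cdot\nabla$ to the boundary conditions $u\cdot n=0$ and $n\times\omega=0$. This gives
\begin{equation}\label{bcd}
v\cdot n=0,\qquad n\times\dot\omega=-(u\cdot\nabla n)\times\omega\qquad\text{on }\partial\Omega.
\end{equation}
The field $b$ has bounded support and $|\dot b|\le C(|u||\dot u|+|u|^3)$. So Proposition \ref{prop} yields
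\[
\|b\|_2\le C,\qquad\|\nabla b\|_2+\|\sqrt\rho\,\dot b\|_2\le C\Lambda^2.
\]

Apply $\partial_t+\div(u\,\cdot)$ to each component of the momentum equation in \eqref{mom}. Since
\[
\partial_t\partial_j\varphi+\div(u\,\partial_j\varphi)=\partial_j\dot\varphi-\partial_ju\cdot\nabla\varphi+\partial_j\varphi\div u,
\]
we obtain
\[
\rho\dot v=\nabla\dot F-\mu\curl\dot\omega+\div(S_t+f\otimes u)+\rho\dot b+E,\qquad|E|\le C|\nabla u|(|\nabla F|+|\nabla\omega|).
\]
Test this with $v$. By \eqref{bcd}, and because $S_tn$ is normal and $u$ is tangent,
\begin{align*}
\frac12\frac d{dt}\|\sqrt\rho\,v\|_2^2+\int(\dot F\div v+\mu\dot\omega\cdot\curl v)\,dx
={}&\mu\int_{\partial\Omega}\big((u\cdot\nabla n)\times\omega\big)\cdot v\,d\sigma\\
&+\int\big((\rho\dot b+E)\cdot v-(S_t+f\otimes u):\nabla v\big)dx.
\end{align*}
By the trace inequality, the boundary integral is at most $C\|\nabla u\|_2\|\nabla\omega\|_2\|\nabla v\|_2\le C\Lambda\|\nabla v\|_2$. Next,
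\[
\dot F=\kappa\div\dot u-\kappa\,\partial_iu^j\partial_ju^i+\gamma P\div u,\qquad\dot\omega=\curl\dot u-\nabla u^j\times\partial_ju.
\]
Hence \eqref{low2} and $\|\nabla u\|_4^2\le C\Lambda^{3/2}$ give
\[
\|\dot F-\kappa\div v\|_2+\|\dot\omega-\curl v\|_2+\|E\|_{6/5}+\|S_t+f\otimes u\|_2\le C\Lambda^2.
\]
Using \eqref{vw} for $v$, we conclude that
\begin{equation}\label{h1}
\frac d{dt}\|\sqrt\rho\,v\|_2^2+c\|\nabla v\|_2^2\le C\Lambda^4.
\end{equation}

Now differentiate the induction equation in time and test with $H_t$:
\[
\frac12\frac d{dt}\|H_t\|_2^2+\nu\|\curl H_t\|_2^2=\int(u_t\times H+u\times H_t)\cdot\curl H_t\,dx.
\]
Here $\|H\|_3\le C$, $\|u\times H_t\|_2\le C\Lambda^2$, and $\|u_t\|_6=\|v-b-u\cdot\nabla u\|_6\le C(\|\nabla v\|_2+\Lambda^2)$. Thus
\begin{equation}\label{h2}
\frac d{dt}\|H_t\|_2^2+c\|\nabla H_t\|_2^2\le C\|\nabla v\|_2^2+C\Lambda^4.
\end{equation}
For a small fixed $\delta>0$, let $Y=1+\|\sqrt\rho\,v\|_2^2+\delta\|H_t\|_2^2\simeq\Lambda^2$. By \eqref{h1} and \eqref{h2},
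\begin{equation}\label{h3}
Y'+c\big(\|\nabla\dot u\|_2^2+\|\nabla H_t\|_2^2\big)\le CY^2.
\end{equation}
By \eqref{low1}, the integral of $Y$ over any interval of length at most $1$ is bounded by $C$. Given $t\ge\tau$, choose $s\in(t-\tau,t)$ with $Y(s)\le C/\tau$. Then $Y(t)\le Y(s)\exp(C\int_s^tY)\le C/\tau$. Integrating \eqref{h3} over $I$ completes the proof.
\end{proof}

The last estimate is the logarithmic argument of Huang-Li-Xin \cite{HLX0,HLX}.

\begin{lemma}\label{lem-grad}
Suppose that the solution is strong on $[0,T]$ for every $T<T^*$, where $T^*<\infty$. Then, for $0<\tau<\min\{1,T^*\}$,
\[
\sup_{\tau\le t<T^*}\big([\rho]+\|U\|_V+\|\nabla^2U\|_2+\|\sqrt\rho\,\dot u\|_2\big)<\infty.
\]
\end{lemma}

\begin{proof}
We work on $[\tau,T^*)$ and allow $C$ to depend on $\tau$. By Lemma \ref{lem-hoff}, $\Lambda\le C$ and $\beta\triangleq1+\|\nabla\dot u\|_2\in L^2(\tau,T^*)$. Let $y=e+\|\nabla\rho\|_2+\|\nabla\rho\|_6$. Since $\|\rho\dot u-f\|_6\le C\beta$, it follows from \eqref{mom}, \eqref{FN} and Lemmas \ref{lem-dc} and \ref{lem-ell} that
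\[
\|F\|_{W^{1,6}}+\|\omega\|_{W^{1,6}}\le C\beta,\qquad\|\nabla^2u\|_6\le C(\beta+y),\qquad\|\nabla^2U\|_2\le Cy.
\]
In particular $\|\div u\|_\infty+\|\omega\|_\infty\le C\beta$, and \eqref{bkm} gives $\|\nabla u\|_\infty\le C\beta^2\ln y$. Differentiate the continuity equation in space and use $\kappa\nabla\div u=\nabla F+P'(\rho)\nabla\rho$. For $r=2$ and $r=6$ we get
\[
\frac d{dt}\|\nabla\rho\|_r\le C(1+\|\nabla u\|_\infty)\|\nabla\rho\|_r+C\|\nabla F\|_r.
\]
Hence $y'\le C\beta^2y\ln y$. So $y$ is bounded and $\nabla u\in L^1(\tau,T^*;L^\infty)$.

If $\rho_\infty=0$, then \eqref{jac} bounds $\|\rho\|_{3/2}$. If $\rho_\infty>0$, then \eqref{energy} bounds $\|\rho-\rho_\infty\|_2$. Thus $[\rho]$ is bounded, and so is $\|U\|_V$, by \eqref{equiv}, \eqref{energy} and \eqref{low1}.
\end{proof}

\section{Proof of Theorems \ref{th1}--\ref{th2}}\label{sec-proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
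Take $\varepsilon$ from Proposition \ref{prop}. Since $H^2\subset W^{1,6}$ and $C_0<\infty$, the data satisfy the assumptions of Lemma \ref{lem-loc}. By that lemma and Lemma \ref{lem-reg}, there is a unique maximal strong solution on an interval $[0,T^*)$.

Suppose that $T^*<\infty$. At each $t\in(0,T^*)$ the compatibility condition holds with $g=-\sqrt\rho\,\dot u(t)$. By Lemma \ref{lem-grad}, we can apply Lemma \ref{lem-loc} at all times close to $T^*$ with the same $K_0$. This continues the solution beyond $T^*$, a contradiction. So $T^*=\infty$. Proposition \ref{prop} gives \eqref{rhob}, Lemma \ref{lem-reg} gives \eqref{reg}, and Lemma \ref{lem-loc} gives uniqueness in that class. As $q>3$, the solution is classical for $t>0$ by Sobolev embedding.

It remains to prove \eqref{decay}. Since $p=\kappa\div u-F$,
\[
\|p\|_4^4\le C\int p^2\big((\div u)^2+F^2\big)dx\le CA^2+C\|p\|_3^2\|\nabla F\|_2^2.
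\]
By \eqref{energy} and \eqref{low1}, $\|p\|_4^4$ is integrable on $(0,\infty)$. Its derivative $\int(p^4-4\gamma Pp^3)\div u\,dx$ is bounded, so $\|p\|_4\to0$. If $\rho_\infty>0$, then $|\rho-\rho_\infty|\le C|p|$ and $p$ is bounded in $L^2\cap L^\infty$. If $\rho_\infty=0$, then $p=a\rho^\gamma$ is bounded in $L^1\cap L^\infty$. In either case, interpolation gives $\|\rho-\rho_\infty\|_r\to0$ for the stated $r$.

Writing $u_t=\dot u-u\cdot\nabla u$ and integrating by parts, we have
\[
|(A^2)'|\le CA\big(\|\nabla\dot u\|_2+\|\nabla H_t\|_2+\|\nabla u\|_4^2\big).
\]
For $t\ge2$, it follows from \eqref{hoff} and \eqref{low2} that
\[
A^2(t)\le\int_{t-1}^tA^2ds+C\Big(\int_{t-1}^tA^2ds\Big)^{1/2}.
\]
The right side tends to $0$ by \eqref{energy}. Finally, $\|\rho^{1/8}u\|_4^4\le\|\sqrt\rho\,u\|_2\|u\|_6^3\le CA^3\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
We argue as in \cite{CLL,CHS}. By \eqref{jac}, $\rho$ vanishes at $X(t,x_0)$ for every $t$. Hence \eqref{gn} gives
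\[
\rho_\infty\le\|\rho-\rho_\infty\|_\infty\le C\|\rho-\rho_\infty\|_6^\theta\|\nabla\rho\|_r^{1-\theta},
\]
and $\|\rho-\rho_\infty\|_6\to0$ by \eqref{decay}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem-loc}}

We adapt the usual linearization argument \cite{CCK,FY}. From Section \ref{sec-est} we use only the notation of \eqref{abs} and the elementary inequalities \eqref{Gam} and \eqref{Mp}.

\medskip\noindent\emph{Existence.}
Constants $c_*,C_*$ depend on the data only through $K_0$, and $C_K$ may also depend on a number $K\ge1$ chosen below. The time $T\le1$ will be small in terms of $K_0$ and $K$. Let $\cK$ be the set of $\bar U=(\bar u,\bar H)\in H^1(0,T;V)$ with $\bar U(0)=U_0$ and
\begin{equation}\label{ball}
\|\nabla\bar U\|_{L^\infty(0,T;H^1)}+\|\bar H_t\|_{L^\infty(0,T;L^2)}+\|\bar U_t\|_{L^2(0,T;V)}+\|\nabla\bar U\|_{L^2(0,T;W^{1,6})}\le K.
\end{equation}
This set is convex and weakly compact in $H^1(0,T;V)$.

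Given $\bar U\in\cK$, define $\rho$ by \eqref{jac} with the flow of $\bar u$, and put $\Theta=\Theta(\rho,\bar U)$. For small $T$ we have $[\rho]+\|\bar U\|_V\le C_*$ and $\|\rho_t\|_2+\|P_t\|_2\le C_K$. H\"older's inequality and \eqref{Gam} then give
\[
\|\Theta\|_2\le C_*\sqrt K,\qquad\|\Theta\|_6\le C_K,\qquad
|(\Theta_t,W)|\le C_K\big(\|W\|_V+\|\bar U_t\|_V(\cM W,W)^{1/2}\big).
\]
For $\eta>0$, solve the linear ordinary differential equation
\[
(\cM+\eta I)U_t+\cL U=\Theta,\qquad U(0)=U_0,
\]
in $V$, and let $y=((\cM+\eta I)U_t,U_t)$. By \eqref{comp} and \eqref{bc}, $|(\Theta(0)-\cL U_0,W)|\le C_*(\cM(0)W,W)^{1/2}$, so $y(0)\le C_*$. Differentiate the equation, test with $U_t$, and use \eqref{Mp} and \eqref{equiv}:
\[
y'+c_*\|U_t\|_V^2\le C_K(1+\|\bar U_t\|_V)(1+y).
\]
For small $T$ this gives $\sup y+\int_0^T\|U_t\|_V^2dt\le C_*$. Letting $\eta\to0$, we obtain a solution of $\cM U_t+\cL U=\Theta$, $U(0)=U_0$, with the same bounds. It is unique, as one sees by testing the homogeneous equation with $U_t$.

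By \eqref{lame}, the left side of \eqref{ball} for $U$ is at most $C_*\sqrt K+C_K\sqrt T$. Choosing $K$ large and then $T$ small, we get $U\in\cK$. The same construction with $\rho$ and $\Theta$ frozen at their initial values shows that $\cK$ is not empty.

If $\bar U_k\rightharpoonup\bar U$ in $\cK$, then $\bar U_k\to\bar U$ in $C([0,T];H^1_{\rm loc}(\bar\Omega))$ by the Aubin-Lions lemma. The densities converge locally uniformly, by compactness and uniqueness for the continuity equation. So every weak limit of the $U_k$ solves the linear problem for $\bar U$, and the map $\bar U\mapsto U$ is weakly continuous. The Schauder-Tychonoff theorem provides a fixed point, which satisfies \eqref{strong}.

It remains to check that $\div H=0$. Applying $\cN$ to $H_t-\nu\Delta H=\curl(u\times H)$ and using \eqref{N0} gives $(\cN H)_t=\nu\div H$. Hence
\[
\frac d{dt}\|\nabla\cN H\|_2^2=-2\nu\|\div H\|_2^2.
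\]
Since $\cN H_0=0$, the claim follows.

\medskip\noindent\emph{Uniqueness.}
Let $(\rho,U)$ be strong, and let $(\tilde\rho,\tilde U)$ have the same data and the regularity \eqref{reg} up to time $T$. Constants may now depend on both solutions. Put $(w,h)=\tilde U-U$, $\varrho=\tilde\rho-\rho$ and $\pi=\tilde P-P$. Then
\begin{gather*}
\dot\varrho+\varrho\div u=-w\cdot\nabla\tilde\rho-\tilde\rho\div w,\qquad
\dot\pi+\gamma\pi\div u=-w\cdot\nabla\tilde P-\gamma\tilde P\div w,\\
\tilde\rho(w_t+\tilde u\cdot\nabla w)+Lw=-\varrho\dot u-\tilde\rho w\cdot\nabla u-\nabla\pi+\div(\tilde S-S),\\
h_t+\nu\curl\curl h=\curl(\tilde u\times h+w\times H).
\end{gather*}
Let $(s,r)=(2,3)$ if $\rho_\infty>0$, and $(s,r)=(3/2,6)$ if $\rho_\infty=0$. In both cases $1/s+1/r=5/6$ and $\dot u\in L^2(0,T;L^r)$. Integrating the first two equations along the flow of $u$ gives
\[
\|\varrho(t)\|_s+\|\pi(t)\|_2\le C\int_0^t\|\nabla w\|_2\,dt'.
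\]
Test the other two with $w$ and $h$, and use $\|\tilde S-S\|_2\le C\|h\|_2$. For a small $c>0$, the function
\[
y=\|\sqrt{\tilde\rho}\,w\|_2^2+\|h\|_2^2+c\int_0^t\|\nabla w\|_2^2\,dt'
\]
then satisfies $y'\le C(1+\|\dot u\|_r^2)y$ for $t>0$.

This function is finite and continuous on $[0,T]$. Indeed, if $\rho_\infty=0$, then $\tilde\rho\in C([0,T];L^{3/2})$ and $w\in C([0,T];L^6)$. If $\rho_\infty>0$, the momentum equation gives $\tilde\rho\tilde u\in C([0,T];L^2)$, so $\rho_\infty\tilde u=\tilde\rho\tilde u-(\tilde\rho-\rho_\infty)\tilde u$ is continuous in $L^2$. Since $y(0)=0$ by \eqref{init}, Gronwall's inequality gives $y=0$, and the two solutions coincide.\qed

\end{document}
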